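\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{invariant}{Invariant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Drawing Planar Graphs with Strictly Convex Faces\\ and Optimal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider grid drawings of planar graphs in which every face is bounded by a strictly convex polygon. We prove:
\begin{enumerate}
\item Every 3-connected plane graph with $n$ vertices has such a drawing of area $O(n^3)$. This matches the known lower bound and improves the $O(n^4)$ bound of B\'ar\'any and Rote.
\item The grid may have any shape between $O(n)\times O(n^2)$ and $O(n^{3/2})\times O(n^{3/2})$. This determines, up to constant factors, all grids that accommodate these graphs.
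\item Every plane graph that has a strictly convex drawing at all has one of polynomial area.
\end{enumerate}
In particular, a 3-connected planar graph needs asymptotically no more room than a single convex $n$-gon.
\end{abstract}

\section{Introduction}

Four properties are commonly requested of a drawing of a planar graph:
\begin{enumerate}
\item its edges are straight and do not cross,
\item its vertices lie on a small integer grid,
\item its faces are convex, and
\item no face has an angle of exactly $\pi$.
\end{enumerate}
For 3-connected graphs, the first three can be obtained in quadratic area. The fourth makes every vertex of a face visible as a corner, but it has a price: a face with $k$ corners occupies area $\Omega(k^3)$. Existing methods pay more than this, because they bend the boundary of a face inside the small gap that separates it from its neighbors. We show that the extra cost disappears if the neighbors are moved along with the boundary.

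\paragraph{Problem Statement.}
A \emph{plane graph} is a simple graph with a fixed planar embedding and outer face. A \emph{strictly convex drawing} is a crossing-free straight-line drawing with this embedding in which the outer cycle and the boundaries of all inner faces are convex polygons with interior angles less than $\pi$. It lies on the $W\times H$ \emph{grid}, of area $WH$, if its vertices are integer points of $[0,W]\times[0,H]$.

A 2-connected plane graph is \emph{internally 3-connected} if it becomes 3-connected when a new vertex is joined to all its outer vertices. These are exactly the plane graphs that have strictly convex drawings with real coordinates~\cite{tutte,thomassen}. We address three questions.
\begin{enumerate}
\item Does area $O(n^3)$ suffice for strictly convex drawings of 3-connected graphs?
\item If so, can this area be attained on a square grid?
\item Does polynomial area suffice for all internally 3-connected graphs?
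\end{enumerate}

\paragraph{Related Work.}
If angles of $\pi$ are allowed, 3-connected graphs have convex drawings on an $O(n)\times O(n)$ grid~\cite{ck,dtv,felsner,bfm}. For strictly convex drawings, Chrobak, Goodrich and Tamassia~\cite{cgt} announced side length $O(n^3)$, and Rote~\cite{rote} obtained $O(n^{7/3})$. B\'ar\'any and Rote~\cite{br} reduced the area to $O(n^4)$, with grids ranging from $O(n)\times O(n^3)$ to $O(n^2)\times O(n^2)$.\footnote{The introduction of~\cite{is} quotes~\cite{br} with side length $O(n^{3/2})$. The side length proved in~\cite{br} is $O(n^2)$.} Bekos, Gronemann, Montecchiani and Symvonis~\cite{bgms} gave a simpler construction on a $2(n-1)\times(5n^3-4n^2)$ grid. To our knowledge, $O(n^4)$ has remained the best area bound. The lower bound $\Omega(n^3)$ comes from convex lattice polygons~\cite{andrews,az}.

For internally 3-connected graphs, convex drawings on polynomial grids have been constructed when the tree of triconnected components has few leaves; see~\cite{mkn}. Chambers, Eppstein, Goodrich and L\"offler~\cite{cegl} draw graphs in a prescribed convex polygon with polynomial area, which covers the case of triangular inner faces. We know of no polynomial bound for the whole class.

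Our use of heavy paths in Section~\ref{sec:internal} is adapted from the tree drawings of Duncan, Eppstein, Goodrich, Kobourov and N\"ollenburg~\cite{degkn}. They draw a heavy path with prescribed angles by reserving room for its parts in proportion to their sizes and translating subtrees rigidly. A path then costs only the sum of its parts, and a constant factor is lost only at light edges. Demaine and Schulz~\cite{ds} used heavy paths in a similar way for stacked polytopes.

We also use Schnyder woods~\cite{schnyder,felsner} with weighted faces, as in~\cite{fz,dhandapani}. The plan of starting from a Schnyder drawing, and moving each vertex with a flat angle to a lattice point in a thin box, is due to B\'ar\'any and Rote~\cite{rote,br}.

\paragraph{Our Contributions.}
We answer all three questions affirmatively. The new tool is a weight on an \emph{edge} of a Schnyder wood. It translates one subtree so as to tilt that edge, while all other edges that lie on straight sides of faces keep their directions. In Section~\ref{sec:three} we use these weights to prescribe the slopes of all such edges at once, enlarging the drawing by only a constant factor. A suitable choice of slopes then gives the optimal grids. In Section~\ref{sec:internal} we use the same construction to draw each heavy path of a decomposition of an internally 3-connected graph, which gives polynomial area.

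\section{Strictly convex drawings for 3-connected graphs}
\label{sec:three}

Let $G$ be a plane graph with $n$ vertices and three outer vertices $a_1,a_2,a_3$ in clockwise order. We call $G$ \emph{suspended} if it becomes 3-connected when a new vertex is joined to $a_1,a_2,a_3$. A 3-connected plane graph is suspended for any choice of three outer vertices. Throughout this section $G$ is suspended. We first draw $G$ with real coordinates and then round.

We certify convexity by comparing edge directions. A closed polygon with nonzero edge vectors $z_1,\dots,z_k$, $k\ge3$, is \emph{sorted} if these vectors have arguments $\vartheta_1>\dots>\vartheta_k>\vartheta_1-2\pi$. The $k$ consecutive differences are its \emph{turns}. The \emph{polygons} of a placement of the vertices of $G$ are the images of the outer cycle and of the inner face cycles, each listed in its clockwise order in the embedding. The following criterion is standard.

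\begin{lemma}\label{lem:sorted}
If all polygons of a placement of a 2-connected plane graph are sorted, then the placement is a strictly convex drawing.
\end{lemma}

\begin{proof}
If a turn were at least $\pi$, the edge vectors of that polygon would lie in a closed half-plane. Since they have at least three different directions, they could not sum to zero. Hence all turns lie in $(0,\pi)$. They add up to $2\pi$, so each polygon is strictly convex and clockwise.

Extend the placement to a map of the disk bounded by the outer cycle, linear on edges and taking each inner face homeomorphically onto its polygon. The winding numbers of the face polygons add up to that of the outer polygon. So a generic point is covered once if it is inside the outer polygon, and is not covered otherwise. All faces have the same orientation, so the map is open on the interior of the disk. Thus interior points go to interior points, and two of them with the same image would give a doubly covered open set. The map is therefore injective.
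\end{proof}

\subsection{Schnyder Woods and Sides}

Colors and indices are taken modulo $3$. Attach a ray to each $a_i$, dividing the outer face into three unbounded faces. A suspended graph has a \emph{Schnyder wood}, which has the following properties~\cite{felsner,miller,bfm}.
\begin{enumerate}
\item[(S1)] Each edge carries one arc or two opposite arcs. Arcs have colors in $\{1,2,3\}$, and opposite arcs have different colors. Each vertex has one outgoing arc of each color, in clockwise order $1,2,3$; the ray at $a_i$ is its outgoing arc of color $i$. \emph{Sector $i$} of a vertex extends clockwise from its outgoing arc of color $i+1$ to that of color $i-1$. Incoming arcs of color $i$ lie in the closed sector $i$.
\item[(S2)] Following color $i$ from a vertex $v$ gives a path $P_i(v)$ that ends with the ray at $a_i$. The three paths share only $v$. They cut the plane into three regions $R_i(v)$, where $R_i(v)$ contains sector $i$ of $v$.
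\item[(S3)] If $v\to v'$ has color $i$, then $R_j(v')\subseteq R_j(v)$ for $j\ne i$.
\end{enumerate}
For a face $f$ and any vertex $v$, let the \emph{label} $\lambda_f(v)$ be the index $i$ with $f\subseteq R_i(v)$.
\begin{enumerate}
\item[(S4)] The vertices of an inner face $f$ form, in clockwise order, three nonempty intervals $S_1(f),S_2(f),S_3(f)$, on which $\lambda_f$ equals $1,2,3$ respectively.
\item[(S5)] Every edge of the outer path from $a_{i-1}$ to $a_{i+1}$ that avoids $a_i$ carries color $i+1$ toward $a_{i+1}$ and color $i-1$ toward $a_{i-1}$. The unbounded face along this path lies in $R_i(v)$ for every $v$.
\end{enumerate}

An edge with arcs of colors $i+1$ and $i-1$ is a \emph{double edge of type $i$}. Its arc of color $i+1$ is its \emph{forward} arc, and determines its left and right faces. By (S1), the right face has label $i$ at both ends. The left face has label $i-1$ at the tail and $i+1$ at the head, so by (S5) it is an inner face.

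Conversely, let $x,y$ be clockwise consecutive on an inner face $f$, with $\lambda_f(x)=\lambda_f(y)=i$. If there is an arc $x\to y$, then it begins sector $i$ of $x$ and has color $i+1$. At $y$ it lies in the closed sector $i+1$ and immediately follows a corner in sector $i$. So the edge also carries the outgoing arc of $y$ of color $i-1$. The case of an arc $y\to x$ is symmetric. Thus $xy$ is a double edge of type $i$ with right face $f$.

We call the path $S_i(f)$ an \emph{inner side} of type $i$, and the path in (S5) an \emph{outer side} of type $i$. A side is \emph{trivial} if it is a single vertex. The sides partition the double edges. The three edges of an inner face $f$ that join two of its sides are the \emph{connectors} of $f$.

A labeling $\lambda\colon V(G)\to\{1,2,3\}$ \emph{respects} an arc $v\to v'$ of color $j$ if $\lambda(v')\in\{\lambda(v),j\}$. By (S3), each $\lambda_f$ respects all arcs. We now associate a labeling with each double edge as well.

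\begin{lemma}\label{lem:label}
Let $e$ be a double edge of type $i$ with forward arc $x\to y$. There is a labeling $\lambda_e$ with $\lambda_e(x)=i$ and $\lambda_e(y)=i+1$ that respects every arc except $y\to x$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the left and right faces of $e$. Let $X$ be the set of vertices $v$ for which $P_{i+1}(v)$ uses $e$; this is the subtree of color $i+1$ rooted at $x$. Let $Y$ be the set of vertices $v$ for which $P_{i-1}(v)$ uses $e$. The path $P_j(v)$ has $R_{j+1}(v)$ on its left and $R_{j-1}(v)$ on its right. Hence
\[
(\lambda_f,\lambda_g)=(i-1,\,i)\ \text{ on }X,
\qquad
(\lambda_f,\lambda_g)=(i+1,\,i)\ \text{ on }Y.
\]
In particular, $X$ and $Y$ are disjoint. For $v\notin X\cup Y$, none of the three paths of $v$ uses $e$, so $\lambda_f(v)=\lambda_g(v)$.

Define $\lambda_e=i$ on $X$ and $\lambda_e=\lambda_f$ elsewhere. Then $\lambda_e$ agrees with $\lambda_f$ outside $X$, and with $\lambda_g$ outside $Y$. So it can only fail to respect an arc between some $x'\in X$ and some $y'\in Y$. Since $\lambda_f$ respects all arcs, an arc $x'\to y'$ must have color $i+1$, and the only arc of this color leaving $X$ is $x\to y$. Likewise an arc $y'\to x'$ must have color $i-1$, and the only such arc leaving $Y$ is $y\to x$. Finally, $\lambda_e$ respects $x\to y$ because $\lambda_e(y)=i+1$.
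\end{proof}

\subsection{Tilting the Sides}

Let $u_1=(0,1)$, $u_2$, $u_3$ be unit vectors spaced clockwise at $120^\circ$. Put $d_i=(u_{i+1}-u_{i-1})/\sqrt3$, which is $u_i$ rotated clockwise by $90^\circ$. In an ordinary Schnyder drawing, every side of type $i$ is parallel to $d_i$. We prescribe instead a \emph{tilt} $t_e$ for each double edge $e$. We write $t(S)$ for the largest tilt on a side $S$, with $t(S)=0$ if $S$ is trivial.

\begin{lemma}\label{lem:tilt}
Suppose that the inner faces have weights $w_f>0$ with sum $Z$, and that the double edges have tilts $t_e\in(0,1/60]$ with $\sum_S t(S)\le1/4$. Then there is a placement $p$ with the following properties:
\begin{enumerate}
\item $|p(v)|\le2Z$ for every vertex $v$;
\item if $e$ is a double edge of type $i$ with forward arc $x\to y$ and left face $f$, then $p(y)-p(x)=L_e(d_i-t_eu_i)$ for some $L_e\ge w_f$;
\item if $xy$ is the connector of $f$ with $x\in S_i(f)$ and $y\in S_{i+1}(f)$, then
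\[
\ip{p(y)-p(x)}{u_i}\le-\tfrac32w_f
\quad\text{and}\quad
\ip{p(y)-p(x)}{u_{i+1}}\ge\tfrac32w_f .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{object} is an inner face or a double edge. We shall choose weights $w_e\ge0$ for the double edges and set
\[
p(v)=\sum_{o}w_o\,u_{\lambda_o(v)},
\]
where the sum is over all objects.

Let $e$ be as in property~2. For $o\ne e$, the labeling $\lambda_o$ respects both arcs of $e$. So either $\lambda_o(x)=\lambda_o(y)$, or $\lambda_o(x)=i-1$ and $\lambda_o(y)=i+1$. Let $\ell_e$ be the total weight of the objects $o\neq e$ of the second kind. The left face $f$ is one of them, so $\ell_e\ge w_f$. We have
\[
p(y)-p(x)=\ell_e(u_{i+1}-u_{i-1})+w_e(u_{i+1}-u_i)
=\sqrt3\,\bigl(\ell_e+\tfrac12w_e\bigr)d_i-\tfrac32w_eu_i .
\]
Property~2 therefore holds if, for every double edge $e$,
\begin{equation}\label{eq:fix}
w_e=\frac{2t_e}{\sqrt3-t_e}\,\ell_e .
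\end{equation}

The right-hand sides of~\eqref{eq:fix} define a nonnegative linear map $T$ from weights on objects to weights on double edges. The coefficient of $\ell_e$ is at most $2t_e$. Every $\lambda_o$ respects all forward arcs, and the forward arcs of a side form a path of one color. Hence $\lambda_o$ changes at most once along a side, and $o$ contributes to $\ell_e$ for at most one edge $e$ of that side. It follows that every column sum of $T$ is at most $2\sum_St(S)\le1/2$.

Let $w^0$ be the vector of face weights, and extend vectors by zeros as needed. Then $w=\sum_{k\ge0}T^kw^0$ is nonnegative, has the given face weights, and solves~\eqref{eq:fix}. Its total is at most $2Z$. This proves properties~1 and~2.

For property~3, note that every edge has an arc that all $\lambda_o$ respect, namely its only arc or its forward arc. If this arc is $x\to y$, it has color $i+1$, because $\lambda_f$ respects it. Then each vector $u_{\lambda_o(y)}-u_{\lambda_o(x)}$ has the form $u_{i+1}-u_j$. If the arc is $y\to x$, it has color $i$, and each such vector has the form $u_j-u_i$. In both cases the inner product with $u_i$ is nonpositive and the inner product with $u_{i+1}$ is nonnegative. The object $f$ alone contributes $w_f(u_{i+1}-u_i)$, which gives the stated bounds.
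\end{proof}

\begin{lemma}\label{lem:convex}
In Lemma~\ref{lem:tilt}, suppose that in the forward direction the tilts strictly increase along each inner side and strictly decrease along each outer side. Suppose also that $t(S)\le w_f/(8Z)$ for each side $S$ of each inner face $f$. Then $p$ is a strictly convex drawing, and:
\begin{enumerate}
\item the turn between consecutive edges $e,e'$ of a side is at least $|t_e-t_{e'}|/2$ and less than $1^\circ$;
\item every other turn of an inner face $f$ is at least $w_f/(4Z)$;
\item the turn at an end of a nontrivial inner side is less than $121^\circ$;
\item the turn of the outer polygon at each $a_i$ lies between $119^\circ$ and $121^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge $e$ of $S_i(f)$ has the direction of $d_i$ rotated clockwise by $\arctan t_e$. This angle is less than $1^\circ$, is at most $w_f/(8Z)$, and increases along the side. By property~3 of Lemma~\ref{lem:tilt}, the connector that follows points into the open $120^\circ$ arc between $d_i$ and $d_{i+1}$. Its length is at most $4Z$, so it makes an angle of at least $3w_f/(8Z)$ with each of these two vectors. Hence the polygon of $f$ is sorted and satisfies properties~2 and~3.

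The clockwise outer cycle traverses the three outer sides backward, in cyclic order of their types. Its edges have the directions $-d_i$ rotated clockwise by increasing angles below $1^\circ$. So it is sorted and satisfies property~4. Property~1 holds because $\arctan$ has derivative more than $1/2$ on $[0,1/60]$. Lemma~\ref{lem:sorted} completes the proof.
\end{proof}

In such a drawing, we call a vertex $v$ of a nontrivial side $S$ \emph{flat in $S$} if the polygon to which $S$ belongs turns by less than $10^\circ$ at $v$. All interior vertices of $S$ are flat in $S$, and its ends may be. If $S$ has type $i$, its \emph{outward normal} is $\nu_S=u_i$ when $S$ is inner, and $\nu_S=-u_i$ when $S$ is outer.

\begin{lemma}\label{lem:flat}
Let $v$ be flat in $S$, and let $S'\ne S$ be a nontrivial side that contains $v$. Then $v$ is not flat in $S'$, and $\ip{\nu_S}{\nu_{S'}}\le1/2$.
\end{lemma}

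\begin{proof}
Let $S$ have type $i$. The face to the right of $S$ has an angle of more than $170^\circ$ at $v$, bounded by an edge within $1^\circ$ of $\pm d_i$. So near $v$ it covers all directions within $79^\circ$ of $-u_i$. If $v$ were also flat in $S'$, of type $j$, a different face would cover all directions within $79^\circ$ of $-u_j$. The two faces would overlap, since $u_i$ and $u_j$ are at most $120^\circ$ apart.

Distinct vectors among $\pm u_1,\pm u_2,\pm u_3$ have inner product at most $1/2$, so it remains to exclude $\nu_S=\nu_{S'}$. In that case $S$ and $S'$ are inner sides of type $i$ of different faces. By Lemma~\ref{lem:convex}, the face of $S'$ has an angle of more than $59^\circ$ at $v$. This angle starts within $1^\circ$ of $\pm d_i$ and opens toward $-u_i$. It therefore contains directions within $32^\circ$ of $-u_i$, and again two faces overlap.
\end{proof}

\subsection{Choosing the Tilts}

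Put $\gamma=1/(300n)$ and $\theta=(\sqrt5-1)/2$. Fix positive integers $A$ and $M$ such that $A$ is a multiple of $5$ and
\begin{equation}\label{eq:AM}
A^2M\ge2\cdot10^6\,n .
\end{equation}
We shall round to the lattice $\Lambda=F^{-1}(\mathbb Z^2)$, where
\[
F(\xi,\eta)=\bigl(A\xi,\ \theta A\xi+AM\eta/\sqrt3\bigr).
\]
Rounding the two coordinates one after the other shows that every point is within distance $1$ of $\Lambda$. Flat vertices need much more precision, but only across their side. We call a tilt $t$ \emph{good for type $i$} if every segment of length $1/2$ parallel to $d_i-tu_i$ passes within distance $\gamma$ of a point of $\Lambda$.

\begin{lemma}\label{lem:good}
For each type $i$ and each positive integer $m\le n$, the interval $(0,5\gamma m]$ contains $m$ good tilts that pairwise differ by at least $\gamma$.
\end{lemma}

\begin{proof}
Let $\tau=5\gamma m\le1/60$. For $t\in[0,\tau]$, let $\alpha(t)$ be the slope of $F(d_i-tu_i)$. The slopes of the vectors $d_i$ are $0$ and $\pm\sqrt3$, so $\alpha(0)-\theta$ is an integer. The line spanned by $d_i-tu_i$ makes an angle of at most $61^\circ$ with the horizontal axis, and the derivative of its slope has absolute value between $1$ and $4.3$. Hence $M/2\le|\alpha'(t)|\le3M$.

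Put $J=A/5$ and $Q=4/(AM\gamma)$. By~\eqref{eq:AM} we have $J/Q\ge312$. Call a real number $\alpha$ \emph{bad} if $|\alpha-r/k|<1/(kJ)$ for some reduced fraction $r/k$ with $1\le k\le Q$.

We first show that $t$ is good if $\alpha=\alpha(t)$ is not bad. By Dirichlet's approximation theorem, there is a reduced fraction $r/k$ with $1\le k\le J$ and $|\alpha-r/k|<1/(kJ)$. Necessarily $k>Q$. The image under $F$ of a segment of length $1/2$ parallel to $d_i-tu_i$ has width at least $\frac12A\cos61^\circ>J$. So it contains $k$ points with consecutive integer abscissas, at heights $\beta+j\alpha$ for $0\le j<k$ and some $\beta$. One of the numbers $\beta+jr/k$ is within $1/(2k)$ of an integer, and $|j\alpha-jr/k|<1/k$. Thus one of the points is at vertical distance less than $2/Q=AM\gamma/2$ from $\mathbb Z^2$. Applying $F^{-1}$ turns this into a distance less than $\gamma$.

We next bound the measure of the bad numbers in the interval $I=\alpha([0,\tau])$. We use the classical inequality $|\theta-r/k|\ge1/(3k^2)$, which holds for all fractions and hence also with $\alpha(0)$ in place of $\theta$. If the bad interval around $r/k$ meets $I$, then
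\[
\frac1{3k^2}\le|I|+\frac1{kJ}\le|I|+\frac1{6k^2},
\qquad\text{so}\qquad
\frac1{2kQ}\le\frac1{2k^2}\le3|I| .
\]
Enlarge each such bad interval to radius $1/(2kQ)$. The enlarged open intervals are disjoint, because distinct fractions with denominators $k,k'\le Q$ differ by at least $1/(kk')\ge1/(2kQ)+1/(2k'Q)$. Each of them meets $I$ and has length at most $6|I|$, so their total length is at most $13|I|$. The bad numbers in $I$ therefore have measure at most $26|I|Q/J$.

Since $|I|\le3M\tau$ and $|\alpha'|\ge M/2$, the corresponding tilts have measure at most $156\,\tau Q/J\le\tau/2$. So a set of measure at least $2.5\gamma m$ consists of good tilts. We pick $m$ of them one at a time, each choice excluding a set of measure at most $2\gamma$.
\end{proof}

\subsection{Rounding to the Grid}

Give each inner face $f$ with $|f|$ vertices the weight $w_f=200|f|$, so that $Z\le1200n$. On each side with $m\ge1$ edges, use the $m$ tilts from Lemma~\ref{lem:good}, in the order required by Lemma~\ref{lem:convex}. Every tilt is at most $1/60$, and $\sum_St(S)\le5\gamma\cdot3n<1/4$. For a side $S$ of $f$ we have $t(S)\le|f|/(60n)\le w_f/(8Z)$. So Lemmas~\ref{lem:tilt} and~\ref{lem:convex} give a strictly convex drawing $p$. Every edge is a double edge or a connector, and hence has length at least $600$.

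We define a point $q(v)\in\Lambda$ for each vertex $v$ as follows.
\begin{itemize}
\item If $v$ is flat in no side, let $q(v)$ be a point of $\Lambda$ within distance $1$ of $p(v)$.
\item Otherwise $v$ is flat in a unique side $S$, by Lemma~\ref{lem:flat}. Take a segment of length $1/2$ that starts at $p(v)$ and runs along an edge of $S$, and translate it by $4\nu_S$. Let $q(v)$ be a point of $\Lambda$ within distance $\gamma$ of the translated segment. Then $|q(v)-p(v)-4\nu_S|\le1$.
\end{itemize}

\begin{lemma}\label{lem:round}
The placement $q$ is a strictly convex drawing.
\end{lemma}

\begin{proof}
Each vertex moves by at most $5$, so the argument of each edge changes by at most $\arcsin(10/600)<1^\circ$. By Lemma~\ref{lem:sorted} it suffices to show that every turn stays positive. This is clear for turns of at least $10^\circ$. It also holds at a trivial side of type $i$: the inner products in property~3 of Lemma~\ref{lem:tilt} keep their signs, so the two connectors stay in their open arcs before and after $d_i$.

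The remaining case is a vertex $v$ that is flat in a side $S$, say of type $i$ and with $m$ edges. Use the coordinates $s=\ip{\cdot}{d_i}$ and $h=\ip{\cdot}{\nu_S}$. In the drawing $p$, the side $S$ is the graph of a concave piecewise linear function $h=\varphi(s)$, whose slope drops by at least $\gamma$ at each interior vertex. Extend $\varphi$ to the whole line so that the slope drops by exactly $\gamma$ at both ends of $S$. Then $|\varphi'|\le5\gamma(m+1)\le1/60$.

Define the \emph{excess} of a point as $h-\varphi(s)$. By construction, the excess of $q(x)$ is within $2\gamma$ of $4$ for every $x$ that is flat in $S$. We claim that the excess of $q(x)$ is at most $4+2\gamma$ for both neighbors $x$ of $v$ on the polygon. Two cases remain to be checked.
\begin{itemize}
\item \emph{$x$ is an end of $S$ and is not flat in $S$.} By Lemma~\ref{lem:flat}, its displacement has $h$-component at most $4\cdot\frac12+1=3$. So its excess is at most $3+5/60<4$.
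\item \emph{$x$ is not on $S$.} Then $S$ is a side of an inner face $f$, and $vx$ is a connector. The value of $h$ at $p(x)$ is smaller than at $p(v)$ by at least $\frac32w_f=300|f|$. Between these two points $\varphi$ changes by at most $5\gamma|f|\cdot4Z\le80|f|$. So $p(x)$ has excess at most $-660$, and $q(x)$ has negative excess.
\end{itemize}

Let $s_0$ be the $s$-coordinate of $p(v)$. In $p$, both polygon edges at $v$ are within $11^\circ$ of the $s$-axis. So in $q$ the two neighbors of $v$ have $s$-coordinates $s_-<s_0-500$ and $s_+>s_0+500$, while $q(v)$ has an $s$-coordinate $s^*$ with $|s^*-s_0|\le1$. The function $\varphi(s)+\frac\gamma2|s-s_0|$ is concave. Consequently $\varphi(s^*)$ exceeds the linear interpolation of $\varphi(s_-)$ and $\varphi(s_+)$ by at least $499\gamma/2>4\gamma$. Together with the bounds on the excess, this puts $q(v)$ strictly above the segment joining its neighbors. So the turn at $v$ stays positive.
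\end{proof}

It remains to choose $A$ and $M$ to fit a given grid.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. If $H\ge W\ge Cn$ and $WH\ge Cn^3$, then every suspended plane graph with $n$ vertices, and in particular every 3-connected one, has a strictly convex drawing on the $W\times H$ grid.
\end{theorem}

\begin{proof}
Take $C=10^{15}$. Let $A$ be the largest multiple of $5$ with $6000An\le W$, and let $M=\lfloor H/W\rfloor$. Then $A\ge W/(12000n)$ and $M\ge H/(2W)$, which implies~\eqref{eq:AM}. By Lemma~\ref{lem:round}, $F\circ q$ is a strictly convex drawing with integer coordinates. Since $|q(v)|\le2Z+5\le2500n$, its width is at most $5000An\le W$. Its height is at most $5000An(\theta+M/\sqrt3)\le6000AMn\le H$.
\end{proof}

\begin{corollary}
Every 3-connected plane graph with $n$ vertices has strictly convex drawings on an $O(n)\times O(n^2)$ grid and on an $O(n^{3/2})\times O(n^{3/2})$ grid. The worst-case area is $\Theta(n^3)$. The lower bounds on $W$ and on $WH$ in Theorem~\ref{thm:main} are both necessary, up to the value of $C$.
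\end{corollary}

\begin{proof}
The upper bounds are instances of Theorem~\ref{thm:main}. A strictly convex drawing of the wheel with $n$ vertices contains a strictly convex $(n-1)$-gon. A grid line contains at most two of its vertices, so $W=\Omega(n)$. Its area is $\Omega(n^3)$~\cite{andrews}.
\end{proof}

\section{Strictly convex drawings for internally 3-connected graphs}
\label{sec:internal}

Now let $G$ be internally 3-connected. Such a graph need not be suspended for any choice of three outer vertices. We split it into suspended graphs along the heavy paths of a tree, and draw these from the bottom up.

\subsection{Heavy Path Decomposition}

As long as two nonadjacent outer vertices lie on a common inner face, we join them inside that face. This preserves internal 3-connectivity. Deleting such an edge from a strictly convex drawing leaves a strictly convex drawing, since the two merged angles are contained in angles of the outer polygon. So we may assume that any two outer vertices on a common inner face are adjacent.

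A \emph{chord} is an inner edge between two outer vertices. The chords cut the interior of the outer cycle into \emph{cells}, whose adjacencies form a tree. We root this tree at the cell that contains a fixed outer edge $e_0$. The \emph{base} of the root is $e_0$, and the base of any other cell is the chord that it shares with its parent. For a base $e$, let $G_e$ be the subgraph formed by its cell and all descendants of that cell, and let $|G_e|$ be its number of edges.

In each cell with children, one child with the largest $|G_e|$ is \emph{heavy} and the others are \emph{light}. Following heavy children partitions the tree into \emph{heavy paths}, each ending at a leaf~\cite{ht}. The subgraphs of siblings are edge-disjoint, so the subgraph of a light child has at most half as many edges as that of its parent.

For a heavy path $P$, let $G_P$ be the subgraph formed by its cells. Let $a_2,a_3$ be the ends of the base of its first cell. Let $a_1$ be a boundary vertex of its last cell that is not on the base of that cell. We name $a_2,a_3$ so that $a_1,a_2,a_3$ are in clockwise order.

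\begin{lemma}\label{lem:suspended}
The graph $G_P$ is suspended at $a_1,a_2,a_3$.
\end{lemma}

\begin{proof}
All faces of $G_P$ are bounded by cycles, so $G_P$ is 2-connected. It is an induced subgraph of $G$, because each remaining part of $G$ is attached to it along a single edge. It suffices to show that whenever $\{x,y\}$ separates $G_P$, each component of $G_P-\{x,y\}$ contains some $a_i$.

Every component contains a vertex of the boundary cycle of $G_P$, since otherwise $G$ would not be internally 3-connected. So $x$ and $y$ lie on this cycle and split it into two nonempty arcs, and there are exactly two components. Go through the neighbors of $x$ in order, from one boundary edge to the other. Either we meet $y$, or two consecutive neighbors lie in different components. In the second case the inner face between them contains $y$, and so $x$ and $y$ are adjacent by our assumption.

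Hence $xy$ is a chord inside $G_P$, which means that it is the base of a cell of $P$ other than the first. One component then contains $a_1$, and the other contains $a_2$ or $a_3$.
\end{proof}

\subsection{Drawing Heavy Paths and Light Subgraphs}

We maintain the following invariant, in which turns are measured in radians.

\begin{invariant}\label{inv}
Let $b$ be the base of the first cell of a heavy path, and let $N=|G_b|$. Then $G_b$ has a strictly convex drawing inside an isosceles triangle with base angles $70^\circ$, whose base is $b$ and has length $1$. All edges have length at least $N^{-16}$, and all turns are at least $N^{-12}$.
\end{invariant}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv} holds for every heavy path $P$.
\end{lemma}

\begin{proof}
We use induction on $N\ge3$. For an edge $e$ of $G_P$, put $n(e)=|G_e|$ if $e$ is the base of a light child of a cell of $P$, and $n(e)=1$ otherwise. These numbers add up to $N$.

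We first draw $G_P$, using Lemma~\ref{lem:suspended}. Let $w_f$ be the sum of $n(e)$ over the edges of $f$, so that $Z\le2N$. Put $\delta=1/(120N)$. List the edges of each inner side in forward order, and those of each outer side in backward order, as $e_1,e_2,\dots$, and set
\[
t_{e_j}=\delta\Bigl(n(e_j)+2\sum_{k<j}n(e_k)\Bigr).
\]
Then $\sum_St(S)\le2\delta N=1/60$, and $t(S)\le2\delta w_f\le w_f/(8Z)$ for each side $S$ of $f$. Lemmas~\ref{lem:tilt} and~\ref{lem:convex} give a strictly convex drawing of $G_P$ in which every turn is at least $\delta$. The turn between consecutive edges $e,e'$ of a side is at least $\delta(n(e)+n(e'))/2$. Each edge $e$ has length between $n(e)$ and $8N$. We scale the drawing so that $b$ has length $1$. Then $e$ has length at least $n(e)/(8N)$.

Next let $e$ be the base of a light child, and put $\rho=n(e)/N\le1/2$. On the outer side of $e$, erect an isosceles triangle with base angles $\beta_e=\delta n(e)/4$. Map the inductive drawing of $G_e$ affinely from its own triangle into this one. The map consists of a compression perpendicular to the base by the factor
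\[
\kappa=\frac{\tan\beta_e}{\tan70^\circ}\ge\frac{\rho}{1320},
\]
followed by a similarity of ratio at least $\rho/8$. A compression by $\kappa\le1$ multiplies each length and each turn by at least $\kappa$. So lengths are multiplied by at least $\rho^2/10560\ge\rho^{16}$, and turns by at least $\rho/1320\ge\rho^{12}$. The bounds $n(e)^{-16}$ and $n(e)^{-12}$ thus become $N^{-16}$ and $N^{-12}$. The edges and inner faces of $G_P$ satisfy these bounds as well.

It remains to check the new outer polygon. Each base $e$ of a light child has been replaced by a convex chain whose edge directions are within $\beta_e$ of the direction of $e$. The turn between consecutive edges $e,e'$ of an outer side therefore decreases by at most $\delta(n(e)+n(e'))/4$. It remains at least $\delta/2\ge N^{-12}$. The turns at $a_1,a_2,a_3$ remain at least $118^\circ$. So all polygons are sorted, and the drawing is strictly convex by Lemma~\ref{lem:sorted}. Its angles at $a_2$ and $a_3$ are at most $62^\circ$, so it lies in the required triangle.
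\end{proof}

\begin{theorem}\label{thm:internal}
Every internally 3-connected plane graph with $n$ vertices has a strictly convex drawing on an $O(n^{28})\times O(n^{28})$ grid.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:inv} to the heavy path of the root, for which $N\le3n$. Scale the drawing by $10N^{28}$ and round every coordinate to the nearest integer. Each edge vector has length at least $10N^{12}$ and changes by at most $\sqrt2$. So its argument changes by less than $N^{-12}/2$. All polygons remain sorted, and Lemma~\ref{lem:sorted} applies.
\end{proof}

\section{Conclusion and Closing Remarks}

The worst-case area of strictly convex grid drawings of 3-connected planar graphs is $\Theta(n^3)$. Up to constant factors, these graphs fit on every grid that holds a strictly convex $n$-gon. The reason is that a side with $m$ edges can be bent at the cost of an $O(m/n)$ fraction of the size of the drawing, and these fractions add up to a constant. Applying the construction along heavy paths gives polynomial area for every plane graph that has a strictly convex drawing.

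We have not optimized the constant in Theorem~\ref{thm:main}, and for graphs of practical size the grid of~\cite{bgms} is smaller. We also do not expect the exponent in Theorem~\ref{thm:internal} to be tight. Two questions remain. Does area $O(n^3)$ suffice for all internally 3-connected graphs? And what is the optimal area when every face has a bounded number of vertices?

\end{document}
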